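\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\of}{\mathfrak{o}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
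\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Co}{\mathrm{Co}\,}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\gr}{\mathrm{gr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Quantization of arbitrary conjugacy classes\\ of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple complex group of any type. We quantize the algebra of regular functions on every conjugacy class of $G$, closed or not, equivariantly under $U_\hbar(\g)$, and represent it faithfully on an irreducible highest weight module. For closed classes we find all quantizations that are quotients of $\C_\hbar[G]$, give generators of their ideals, and determine exactly for which $q$ other than roots of unity the associated modules have classical characters.
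\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}

\section{Introduction}
A conjugacy class in a simple complex algebraic group $G$ is specified by a semisimple element $t$ and a nilpotent orbit in the Lie algebra $\k$ of its centralizer. The class is closed when that orbit is zero. With regard to quantization, the classes form three families: closed ones with $\k$ a Levi subalgebra, closed ones with any other $\k$, and non-closed ones. We treat all three at once, for simply connected $G$ of arbitrary type.

The group carries the Semenov-Tian-Shansky bracket, \cite{S}, which is tangent to the classes. Its quantization $\C_\hbar[G]$ is a module algebra over the quantum group $U_\hbar(\g)$, \cite{D1}. It is also a subalgebra of $U_\hbar(\g)$, so it acts on highest weight modules. Given a class $O$, the problem is to deform the algebra $\C[O]$ together with the restriction map $\C[G]\to\C[O]$, and to find a module on which the deformed algebra acts faithfully.

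Levi classes yield to parabolic induction, \cite{EEM,M2}. Mudrov \cite{M0} solved the problem for the non-Levi class $\mathbb{S}^4=Sp(4)/Sp(2)\times Sp(2)$ by means of a quotient of a parabolic Verma module. The method was carried over to closed classes of symplectic and orthogonal groups, \cite{M3,M4,AM}, and of $G_2$, \cite{BMO}. The strongest result known to us is \cite{M5}. For classical $\g$, it attaches to $t$ a category $\mathcal{O}_q(t)$ of generalized parabolic Verma modules, proves it semisimple for almost all $q$, and quantizes vector bundles on the class of $t$. It leaves open the exceptional types, the independence of the choice of $t$ in its class for those types, and the set of bad values of $q$. In another direction, Enriquez and Etingof \cite{EE} used a system of Knizhnik-Zamolodchikov type to construct equivariant star products on homogeneous spaces associated with automorphisms of $\g$. We know of no earlier treatment of general non-closed classes.

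We prove that $\C[O]$ admits an equivariant quantization $\C_\hbar[O]$ for {\em every} class $O$, and that it acts faithfully on an irreducible highest weight module (Theorem \ref{main}). The homomorphism $\C_\hbar[G]\to\C_\hbar[O]$ is onto if and only if the closure of $O$ is normal, and it is always onto once $\hbar$ is inverted. For closed $O$ we classify the quantizations that are quotients of $\C_\hbar[G]$, show that they do not depend on $t$, and generate their ideals by central elements and one copy of the adjoint module (Theorem \ref{closed}). We also prove that $\mathcal{O}_q(t)$ is semisimple for all $q$ outside an explicit set, which is sharp for the character formula (Theorem \ref{numeric}). If $t$ has finite order, only roots of unity are excluded.

The idea is to look for the quantum stabilizer in the completion of $\C_\hbar[G]$ at $t$. We show that this completion is the product of a Weyl algebra and the enveloping algebra of $\k$, whether or not $\k$ is Levi. That gives a substitute for parabolic induction, with no need to compute singular vectors. Splitting off a Weyl algebra from a completion, and returning through locally finite vectors, are techniques introduced by Losev for W-algebras, \cite{L1,L2}. Quantizations of nilpotent orbits are taken from \cite{L3,LMM,MM}; they are needed only for non-closed classes. The last section adapts Jantzen's translation argument, \cite{Ja}. Futorny and Liu \cite{FL} have described the blocks of the quantum category $\mathcal{O}$ through integral Weyl groups; our character formulas agree with that description and do not use it.

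We begin with the formal geometry of a class near $t$ and recall the algebras $U_\hbar(\g)$ and $\C_\hbar[G]$. Then we decompose the completion of $\C_\hbar[G]$ and use it to build highest weight modules. The quantization of $\C[O]$ comes next, followed by a closer study of closed classes. The paper ends with tensor products at numerical $q$.

\section{The classical conjugacy classes}
From now on $G$ is simply connected, with maximal torus $T$, Cartan subalgebra $\h$, roots $\Rm\supset\Rm^+$, weight lattice $P$ and Weyl group $W$. An invariant form identifies $\g$ with $\g^*$ and $\mu\in\h^*$ with $h_\mu\in\h$. The letter $V$ stands for a finite-dimensional $G$-module and $\chi_V$ for its character.

Fix $t\in T$. Its centralizer $K$ is connected, and its stabilizer in $W$ is the Weyl group $W_\k$ of $\k$, \cite{St}. The roots of $\k$ form the set $\Rm_\k=\{\al\in\Rm:\al(t)=1\}$. Let $\Pi_\k$ be the basis and $\rho_\k$ the half-sum of $\Rm_\k^+=\Rm_\k\cap\Rm^+$. Write $\g=\k\oplus\m$, where $\m$ is the sum of root spaces over $\Rm_\m=\Rm\setminus\Rm_\k$. Denote by $\z$ the center of $\k$ and by $\Nc$ its nilpotent cone.

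Let $\of\subset\Nc$ be a $K$-orbit and $O$ the conjugacy class containing $t\exp\of$. Every class arises in this way. By Luna's slice theorem, \cite{Lu}, $\bar O=G\times_K t\exp\bar\of$. The algebras $\C[O]$ and $\C[\of]$ of regular functions are the normalizations of $\C[\bar O]$ and $\C[\bar\of]$. The algebra $\C[\of]$ is graded and has finite $K$-multiplicities, and the spectrum of $\C[O]$ has a single point over $t$. If $\bar\of=\Nc$, then $\bar O$ is normal and its ideal is generated by the functions $\chi_V-\chi_V(t)$, \cite{St}.

Let $\Fc$ and $\hat\C[O]$ be the completions of $\C[G]$ and $\C[O]$ at $t$, and put $\hat\C[\of]=\prod_n\C[\of]_n$. For a $\k$-module $Y$ set $\Co Y=\Hom_{U(\k)}(U(\g),Y)$. The map $(g,y)\mapsto gte^yg^{-1}$ gives isomorphisms of $\g$-module algebras
$$
\Fc=\Co\C[[\k]],\qquad \hat\C[O]=\Co\hat\C[\of].
$$
We identify the tangent space $T_tG$ with $\g$ by right translation.

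\begin{lemma}\label{formal}
\begin{enumerate}
\item[(i)] A $\g$-stable ideal $\af\subset\Fc$ equals $\Co\af_0$, where $\af_0$ is its image in $\C[[\k]]$.
\item[(ii)] $\Hom_\g(V,\hat\C[O])=\Hom_G(V,\C[O])$ and $H^1\bigl(\g,\h;\Hom(V,\hat\C[O])\bigr)=0$.
\item[(iii)] If a $\g$-stable ideal $\af$ contains $\chi_{V'}-\chi_{V'}(t)$ for all $V'$, then every $\g$-map $V\to\Fc/\af$ lifts to a $G$-map $V\to\C[G]$.
\item[(iv)] A $\g$-stable prime ideal $\p\subset\Fc$ whose initial ideal is the ideal of $\m\times\bar\of\subset\g$ is the completed ideal of $\bar O$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Symmetrization identifies $\Co Y$ with $\C[[\m]]\hat\tp Y$. Stability of $\af$ gives $\af\subset\Co\af_0$. Moreover, $\af$ maps onto $\af_0$, which is the reduction of $\Co\af_0$ modulo the maximal ideal of $\C[[\m]]$. Nakayama's lemma gives equality.

(ii) By Frobenius reciprocity and finiteness of multiplicities, both spaces of maps equal $\Hom_K(V,\C[\of])$. By Shapiro's lemma, the cohomology group is $\prod_n\mathrm{Ext}^1_{(\k,\h)}(V,\C[\of]_n)$. It vanishes because a finite-dimensional $\k$-module with diagonalizable $\h$ is semisimple.

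(iii) By (i), $\Fc/\af=\Co Y$ for a quotient $Y$ of $\hat\C[\Nc]$. The functor $\Hom_\k(V,-)$ is exact on inverse limits of finite-dimensional $K$-modules. So a map $V\to\Fc/\af$ lifts to $\Co\hat\C[\Nc]$. Now apply (ii) with $\bar\of=\Nc$, in which case $\C[O]$ is a quotient of $\C[G]$.

(iv) By (i), $\p=\Co\p_0$, where $\p_0$ is prime and its initial ideal is that of $\bar\of$. Hence $\C[[\k]]/\p_0$ has only constant invariants and is a quotient of $\hat\C[\Nc]$. The $K$-finite part of $\hat\C[\Nc]$ is $\C[\Nc]$, so $\p_0$ is the completion of a $K$-stable prime ideal of $\C[\Nc]$. Such an ideal defines the closure of a nilpotent orbit and is therefore homogeneous. Thus it coincides with its initial ideal.
\end{proof}

\begin{lemma}\label{ideal}
The ideal of the class of $t$ in $\C[G]$ is generated by the functions $\chi_V-\chi_V(t)$ and one copy of the adjoint module.
\end{lemma}
\begin{proof}
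Choose a polynomial $p$ with $p(c)=0$ and $cp'(c)=1$ for each eigenvalue $c$ of $\Ad_t$. Let $\mathrm{pr}\colon\End(\g)\to\g$ be an equivariant left inverse of $\ad$. The equivariant map $g\mapsto\mathrm{pr}\,p(\Ad_g)$ vanishes on the class and sends $te^y$, $y\in\k$, to $y+O(y^2)$. Let $I'$ be generated by its components and by all $\chi_V-\chi_V(t)$, and let $I$ be the ideal of the class. Lemma \ref{formal}(i) shows that $I'\Fc=I\Fc$. So the support of $I/I'$ is a closed $G$-stable set that misses $t$. On the other hand, the semisimple parts of its points are conjugate to $t$. It is therefore empty.
\end{proof}

Let $\{h_i\}$ be an orthonormal basis of $\h$ and $x_\al$ root vectors with $(x_\al,x_{-\al})=1$. Put $r=\sum_ih_i\tp h_i+2\sum_{\al>0}x_{-\al}\tp x_\al$. In terms of the matrices $A_1,A_2$ of a group element in two representations, the Semenov-Tian-Shansky bracket is
\begin{equation}\label{STS}
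\{A_1,A_2\}=A_2r_{21}A_1-A_1rA_2+A_2A_1r-r_{21}A_1A_2.
\end{equation}
We say that a function has differential $y\in\g$ if its differential at $t$ is $\frac12(y,\cdot\,)$.

\begin{lemma}\label{poisson}
At the point $t$, the bracket pairs $\g_\al$ with $\g_{-\al}$ non-degenerately for $\al\in\Rm_\m$, and its kernel is $\k$. If $a,a'\in\Fc$ have differentials $y,y'\in\k$, then the differential of $\{a,a'\}$ has $\k$-component $[y,y']$.
\end{lemma}
\begin{proof}
In the right trivialization, (\ref{STS}) is the bivector
$$
\pi(g)=(1\tp\Ad_g)r_{21}-(\Ad_g\tp1)r+(\Ad_g\tp\Ad_g)r-r_{21}.
$$
Hence $\pi(t)=2\sum_{\al>0}(1-\al(t)^{-1})(x_{-\al}\tp x_\al-x_\al\tp x_{-\al})$, which proves the first assertion. For $x\in\k$, the $\k\tp\k$-component of $\pi(e^xt)$ agrees to first order in $x$ with that of $(1\tp\ad\,x)(r+r_{21})$. As $r+r_{21}$ is twice the Casimir tensor and $y,y'\in\ker\pi(t)$, we get $\{a,a'\}(e^xt)=\frac12([y,y'],x)+O(x^2)$.
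\end{proof}

\section{Quantum group $U_\hbar(\g)$}
Put $q=e^\hbar$, $q_\al=q^{(\al,\al)/2}$ and $\F=\C((\hbar))$. The $\hbar$-adically complete Hopf algebra $U=U_\hbar(\g)$ of \cite{D1} is generated by $\h$ and by elements $e_\al,f_\al$ of weights $\pm\al$, for simple $\al$. They satisfy the Serre relations and $[e_\al,f_\beta]=\delta_{\al\beta}(q^{h_\al}-q^{-h_\al})/(q_\al-q_\al^{-1})$. As in \cite{M0}, we take
$$
\Delta(e_\al)=e_\al\tp1+q^{h_\al}\tp e_\al,\qquad \Delta(f_\al)=f_\al\tp q^{-h_\al}+1\tp f_\al.
$$
The adjoint action is then given by $h\tr a=[h,a]$ and
\begin{equation}\label{adj}
e_\al\tr a=[e_\al,a]-(q^{h_\al}\tr a-a)e_\al,\qquad f_\al\tr a=[f_\al,a]q^{h_\al}.
\end{equation}
The universal R-matrix $\Ru=1+\hbar r+\ldots$ is the product of $q^{\sum h_i\tp h_i}$ and a series with the $f_\al$ in the first leg and the $e_\al$ in the second.

There is an algebra isomorphism $U\simeq U(\g)[[\hbar]]$ that is the identity on $\h$ and modulo $\hbar$, \cite{D2}. It makes $V_\hbar=V[[\hbar]]$ a $U$-module.

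Let $U_q$ be the $\F$-algebra generated by $e_\al$, $f_\al$ and $q^{h_\mu}$, $\mu\in P$. A weight $\la$ is a character $q^{h_\mu}\mapsto q^{(\la,\mu)}$, and $M(\la)$, $L(\la)$ are the Verma module and its irreducible quotient. Fix $s\in T$ with $s^2=t$. For $\gm\in\h^*[[\hbar]]$ define the weight $\la=\la(t,\gm)$ by $q^{(\la+\rho,\mu)}=\mu(s)q^{(\gm,\mu)}$. In short,
\begin{equation}\label{weight}
q^{2(\la+\rho)}=t\,q^{2\gm}.
\end{equation}

\section{The algebra $\C_\hbar[G]$ and its completion}
Let $\Q_V\in\End(V_\hbar)\tp U$ be the image of $\Ru_{21}\Ru$. The entries of all $\Q_V$ span a subalgebra $\A=\C_\hbar[G]$ of $U$, stable under the adjoint action. Write $\A_\F=\A\tp\F$. We use the following known facts; see \cite{Jo}, Chapter 7, and \cite{M1,M2}.
\begin{enumerate}
\item[(A1)] The entries of $\Q_V$, for irreducible $V$, form a $\C[[\hbar]]$-basis of $\A$. The quotient $\A/\hbar\A$ is $\C[G]$ with the conjugation action, $\Q_V$ reduces to the matrix of $V$, and $\hbar^{-1}[\,,]$ reduces to (\ref{STS}).
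\item[(A2)] If $V$ is irreducible of lowest weight $\mu$, then the diagonal entry of $\Q_V$ at the lowest vector is $q^{2h_\mu}$. The Ore localization of $\A_\F$ at these elements is the subalgebra $U_q^{ev}\subset U_q$ generated by $e_\al$, $f_\al q^{h_\al}$ and $q^{2h_\mu}$, $\mu\in P$.
\item[(A3)] If $v_\la$ is a highest vector and $v\in V_\hbar$ has weight $\mu$, then the $v_\la$-component of $\Q_V(v\tp v_\la)$ is $q^{2(\la,\mu)}v\tp v_\la$. The $q$-trace $\tau_V=\mathrm{Tr}(q^{2h_\rho}\Q_V)$ is central and acts on $v_\la$ by $\chi_V(q^{2(\la+\rho)})$.
\item[(A4)] In the quotient of $\A$ by a central character, each isotypic component is finitely generated over $\C[[\hbar]]$.
\end{enumerate}

By a {\em local deformation} we mean a complete local $\C[[\hbar]]$-algebra without $\hbar$-torsion whose reduction modulo $\hbar$ is commutative and Noetherian, with residue field $\C$. Homomorphisms between such algebras are assumed continuous. We write $\{a,b\}=\hbar^{-1}[a,b]$ in them.

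Let $\Mf\subset\A$ be the preimage of the maximal ideal of $t$, and put $\hat\A=\varprojlim\A/\Mf^n$. In the Noetherian ring $\A/\hbar^n\A$, the image of $\Mf$ is generated by a centralizing sequence, so it has the Artin-Rees property, \cite{MR}, 4.2.7. Completion is therefore exact, and $\hat\A$ is a local deformation of $\Fc$. The torus $T$ fixes $t$ and acts on $\hat\A$.

By (A2), $q^{2h_\mu}$ with $\mu$ antidominant reduces to a function with value $\mu(t)$ at $t$, so it is invertible in $\hat\A$. Hence $q^{2h_\mu}\in\hat\A$ for all $\mu\in P$, and we can put
$$
\hat h_\mu=\tfrac12\log\bigl(\mu(t)^{-1}q^{2h_\mu}\bigr).
$$
This extends to a linear map $h\mapsto\hat h$ on $\h$. The element $\hat h$ has differential $h$, and $\{\hat h,a\}=\eta(h)a$ for every $a$ of weight $\eta$.

\begin{lemma}\label{inner}
The map $\A\to\hat\A$ extends to a homomorphism $U_q\to\hat\A[\hbar^{-1}]$. Every homomorphism from $\hat\A$ to a local deformation $\D$ makes $\D$ a $U$-module algebra, and the map $\A\to\D$ is equivariant.
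\end{lemma}
\begin{proof}
The map extends to $U_q^{ev}$ by (A2). The algebra $U_q$ is obtained from $U_q^{ev}$ by adjoining the square roots $q^{h_\mu}$ of $q^{2h_\mu}$, which normalize it according to the weight grading. So we may send $q^{h_\mu}$ to $\mu(s)\exp\hat h_\mu$.

Apply (\ref{adj}) to $a=q^{-2h_\rho}\in\A$. The results are $(1-q^{-2(\rho,\al)})e_\al a$ and $(1-q^{2(\rho,\al)})f_\al aq^{h_\al}$. Therefore $\hbar e_\al$ and $\hbar f_\al$ belong to $\hat\A$. The adjoint action makes $\D[\hbar^{-1}]$ a $U_q$-module algebra. Since $\D$ is commutative modulo $\hbar$, formulas (\ref{adj}) show that $\D$ is stable. Let $h\in\h$ act by $\{\hat h,\cdot\,\}$. Then the relations of $U$ hold, and the action extends to $U$ by $\hbar$-adic completeness.
\end{proof}

The next theorem is the main tool of the paper.
\begin{thm}\label{split}
The maximal ideal of $\hat\A$ contains elements $b_\al$, $\al\in\Rm_\m$, of weight $\al$, and the image of a $T$-equivariant linear map $\iota\colon\k\to\hat\A$, with the following properties.
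\begin{enumerate}
\item[(i)] The differential of $b_\al$ spans $\g_\al$, and the differential of $\iota(y)$ is $y$.
\item[(ii)] $[b_\al,b_{-\al}]=\hbar$ for $\al>0$, $[\iota(y),\iota(y')]=\hbar\,\iota([y,y'])$, and all other commutators of these elements vanish.
\item[(iii)] Ordered monomials in the $b_\al$ and a basis of $\iota(\k)$ form a topological basis of $\hat\A$ over $\C[[\hbar]]$.
\item[(iv)] For $h\in\h$, the element
$$
c(h)=\hat h+\hbar(\rho-\rho_\k)(h)+\sum_{\al\in\Rm_\m^+}\al(h)b_{-\al}b_\al-\iota(h)
$$
is central, has zero differential, and is zero if $h\in\z$.
\end{enumerate}
\end{thm}
\begin{proof}
We first split off the $b_\al$ by the usual Darboux argument, cf. \cite{L1}. Keep the letter $\Mf$ for the maximal ideal of $\hat\A$. Take $\al\in\Rm_\m^+$. By Lemma \ref{poisson}, there are $p,x\in\Mf$ of weights $\al,-\al$ with $\{p,x\}\equiv1$ modulo $\Mf$. The derivation $\partial=\{p,\cdot\,\}$ maps $\Mf^n$ to $\Mf^{n-1}$. For $a\in\Mf^n$, the series
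$$
a'=\sum_{i\geqslant0}\frac{(-1)^i}{(i+1)!}\,x^{i+1}\partial^i(a)
$$
converges in $\Mf^{n+1}$, and $\partial a'\equiv a$ modulo $\Mf^{n+1}$. By successive approximation we correct $x$ by an element of $\Mf^2$ of weight $-\al$ so that $\partial x=1$.

Now $a\mapsto\sum_i(-1)^ix^i\partial^i(a)/i!$ projects onto $\ker\partial$, and Taylor's formula gives $\hat\A=\prod_ix^i\ker\partial$. The derivation $\{\cdot\,,x\}$ commutes with $\partial$ and takes $p$ to $1$. Applying the same formula to it, we get $\hat\A=\prod_{i,j}x^ip^j\hat\A'$, where $\hat\A'$ is the centralizer of $p$ and $x$. This is a $T$-stable local deformation of a power series ring, whose cotangent space is spanned by $\h$ and the remaining root spaces. Put $b_\al=p$, $b_{-\al}=x$, and continue in $\hat\A'$. We end with $\hat\A$ as the completed tensor product of the Weyl algebra on the $b_\al$ and its centralizer $\Wc$. The algebra $\Wc$ is a local deformation of a power series ring with cotangent space $\k$.

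By Lemma \ref{poisson}, the maximal ideal $\Mf_\Wc$ of $\Wc$ is a Lie algebra under $\{\,,\}$, and the differential is a Lie algebra epimorphism $\Mf_\Wc\to\k$. Its kernel is filtered by the ideals
$$
\Mf_\Wc^2+\C\hbar\supset\Mf_\Wc^2\supset\Mf_\Wc^3\supset\ldots,
$$
whose successive quotients are abelian and finite-dimensional. By Whitehead's lemma, the inclusion $[\k,\k]\subset\k$ lifts step by step to a Lie algebra map $\iota\colon[\k,\k]\to\Mf_\Wc$. Taking components of weight zero in all cochains makes $\iota$ equivariant under $T$.

Denote by $H(h)$ the sum of the first three terms in (iv). It commutes with all $b_\al$, so it lies in $\Wc$. It has weight zero and differential $h$, and $\{H(h),\cdot\,\}$ acts on $\Wc$ as $h$ does. Put $\iota(h)=H(h)$ for $h\in\z$. The roots of $\k$ vanish on $\z$, so (i) and (ii) hold. Modulo $\hbar$, the $b_\al$ and $\iota(\k)$ give formal coordinates at $t$, which implies (iii). Finally, $H(h)$ and $\iota(h)$ have the same commutators with all the generators, whence (iv).
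\end{proof}
Thus $\Wc$ is the completed Rees algebra $\prod_n\hbar^nU(\k)_{\leqslant n}$, with $\iota(y)=\hbar y$. We shall see in a moment that $c=0$.

\section{The generalized Verma modules $\Phi(Y)$}
Let $\gm\in\h^*[[\hbar]]$ and let $Y$ be a $\k$-module over $\F$ generated by a highest vector $v$ of weight $\gm-\rho_\k$. Put
$$
\Phi(Y)=\F[b_{-\al}:\al\in\Rm_\m^+]\tp Y.
$$
For $\al\in\Rm_\m^+$, let $b_{-\al}$ act by multiplication and $b_\al$ by $\hbar\,\partial/\partial b_{-\al}$. Let $\iota(y)$ act by $\hbar y$.

The $\C[[\hbar]]$-span of $\C[b_{-\al}]\tp U(\k)v$ is a lattice with weight spaces of finite rank. On it, each generator other than the $b_{-\al}$ acts by an operator divisible by $\hbar$. Among the ordered monomials of a given weight, only finitely many have a bounded number of such factors. Hence every weight vector of $\hat\A$ acts on $\Phi(Y)$ by an $\hbar$-adically convergent series, and the action is continuous. By Lemma \ref{inner}, $\Phi(Y)$ is a $U_q$-module.

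\begin{propn}\label{modules}
The $U_q$-submodules of $\Phi(Y)$ are exactly the spaces $\F[b_{-\al}]\tp Y'$ for $\k$-submodules $Y'\subset Y$. The module $\Phi(Y)$ has highest weight $\la=\la(t,\gm)$. It is $M(\la)$ if $Y$ is a Verma module, and $L(\la)$ if $Y$ is irreducible.
\end{propn}
\begin{proof}
A $U_q$-submodule is a sum of finite-dimensional weight spaces and is stable under $\A$. Each weight vector of $\hat\A$ is a limit of vectors of the same weight from $\A$. So the submodule is stable under the $b_\al$ and $\k$. The polynomial module of the Weyl algebra is absolutely irreducible, and the first assertion follows. In particular, the highest vector $1\tp v$ generates $\Phi(Y)$.

It remains to find its weight. A central element of $\Wc$ is a series in $\hbar$ with coefficients in the center of $U(\k)$, so its eigenvalue on $1\tp v$ is a $W_\k$-invariant function of $\gm$. Write the eigenvalue of $c(h)$ as $\hbar c_\gm(h)$. Since $c(h)$ has zero differential, $c_\gm\in\h^*[[\hbar]]$ is congruent modulo $\hbar$ to an element $\bar c$ independent of $\gm$. By Theorem \ref{split}(iv), $\hat h$ acts on $1\tp v$ by $\hbar(\gm+c_\gm-\rho)(h)$. Thus the highest weight is $\la(t,\gm+c_\gm)$.

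The elements $\tau_V$ are central in $\hat\A$ and hence lie in the center of $\Wc$. By (A3), for $w\in W_\k$ all characters $\chi_V$ agree on the points $tq^{2(\gm+c_\gm)}$ and $tq^{2(w\gm+c_\gm)}$. These points are therefore conjugate by some $w'\in W$. Reduction modulo $\hbar$ shows that $w'$ fixes $t$, so $w'\in W_\k$ and
$$
w\gm+c_\gm=w'(\gm+c_\gm).
$$
Modulo $\hbar$, this reads $(w-w')\gm=(w'-1)\bar c$. For $\gm\in\h^*$ outside finitely many proper affine subspaces, that forces $w'=w$. Then $c_\gm$ is $W_\k$-invariant, so it vanishes on $\h\cap[\k,\k]$. It also vanishes on $\z$. Thus $c(h)$ is zero on Verma modules with a Zariski dense set of highest weights, and $c=0$.

If $Y$ is a Verma module, then $\Phi(Y)$ is a highest weight module with the character of $M(\la)$. If $Y$ is irreducible, so is $\Phi(Y)$.
\end{proof}

\section{Quantization of conjugacy classes}
We need the following result on nilpotent orbits. The algebra in it is the canonical quantization of $\C[\of]$; see \cite{L3}, Theorem 3.4, and \cite{LMM}, Lemma 4.11.2. Maximality of the kernel is proved in \cite{LMM} for linear classical groups and in \cite{MM} in general.

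\begin{thm}[\cite{L3,LMM,MM}]\label{nilp}
There are a filtered algebra $D$ with $\gr D=\C[\of]$ and a filtered homomorphism $U([\k,\k])\to D$ whose associated graded is the restriction of polynomials to $\of$. Its kernel $I$ is a maximal ideal.
\end{thm}

This homomorphism is onto. Indeed, its cokernel is a Harish-Chandra bimodule supported on $\bar\of\setminus\of$, so the annihilator of the cokernel strictly contains $I$. By Duflo's theorem, \cite{Du}, $I$ is the annihilator of an irreducible module $Y_0$ of some highest weight $\gm_0-\rho_\k$, where $\gm_0\in\h\cap[\k,\k]$. For $\of=\{0\}$ we simply have $D=\C$, $Y_0=\C$ and $\gm_0=\rho_\k$.

\begin{thm}\label{main}
Let $O$ be any conjugacy class of $G$, with $t$, $\of$, $\gm_0$ as above. Take $\zeta\in\z[[\hbar]]$ and put $\la=\la(t,\gm_0+\zeta)$. There exist a $U_\hbar(\g)$-module algebra $\C_\hbar[O]$ and an equivariant homomorphism $\phi\colon\C_\hbar[G]\to\C_\hbar[O]$ with the following properties.
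\begin{enumerate}
\item[(i)] $\C_\hbar[O]$ is a direct sum of modules $V_\hbar$, in particular free over $\C[[\hbar]]$. Modulo $\hbar$, it is the algebra $\C[O]$ and $\phi$ is the restriction map.
\item[(ii)] The action of $\C_\hbar[G]$ on $L(\la)$ factors through a faithful action of $\C_\hbar[O]$.
\item[(iii)] The map $\phi$ is onto if and only if $\bar O$ is normal. It is always onto after extension of scalars to $\F$, so that $\C_\hbar[O]\tp\F$ is the image of $\A_\F$ in $\End(L(\la))$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\hat D=\prod_n\hbar^nD_{\leqslant n}$. Define a homomorphism $\Wc\to\hat D$ by $\iota(y)\mapsto\hbar y$ for $y\in[\k,\k]$ and $\iota(y)\mapsto\hbar(\zeta,y)$ for $y\in\z$. Let $\D$ be the completed tensor product of $\hat D$ with the Weyl algebra on the $b_\al$. Theorem \ref{split} gives a homomorphism $\hat\A\to\D$ of local deformations, and $\D$ is a $U$-module algebra by Lemma \ref{inner}. Denote by $\B$ the image of $\hat\A$. The algebra $D$ is a quotient of $U([\k,\k])$, and $\gr D$ is finite over $S([\k,\k])$. Hence there is an $N$ such that $D_{\leqslant n}$ lies in the image of $U([\k,\k])_{\leqslant n+N}$ for all $n$. This means that
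\begin{equation}\label{torsion}
\hbar^N\D\subset\B.
\end{equation}

{\em Step 1: the classical limit of $\D$.} The algebra $\D/\hbar\D$ is the completion of $\C[\m]\tp\C[\of]$ at the vertex. The kernel $\p$ of $\Fc\to\D/\hbar\D$ is prime and $\g$-stable. In the coordinates $b_\al$, $\iota(y)$ it is the ideal of the cone $\m\times\bar\of$. By Theorem \ref{split}(i) and Lemma \ref{formal}(iv), $\p$ is the completed ideal of $\bar O$. Normalization commutes with completion, so both $\D/\hbar\D$ and $\hat\C[O]$ are the normalization of $\Fc/\p$. The two actions of $\g$ are by derivations and agree on $\Fc/\p$, so they agree on its field of fractions. Thus $\D/\hbar\D=\hat\C[O]$ as a $\g$-module algebra over $\Fc$.

{\em Step 2: locally finite vectors.} Regard $\D$ as a $\g$-module via $U\simeq U(\g)[[\hbar]]$, and consider the relative cochain complex
$$
C^i=\Hom_\h\bigl(\Lambda^i(\g/\h)\tp V,\D\bigr).
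$$
Since $\D$ is the product of its weight spaces, the $C^i$ are $\hbar$-adically complete and torsion-free, and $C/\hbar C$ is the same complex for $\hat\C[O]$. By Lemma \ref{formal}(ii), $H^1(C/\hbar C)=0$. If $u\in C^0$ and $du\in\hbar^nC^1$ with $n\geqslant1$, then $\hbar^{-n}du\equiv du'$ modulo $\hbar$ for some $u'$, and $d(u-\hbar^nu')\in\hbar^{n+1}C^1$. So every $0$-cocycle modulo $\hbar$ lifts to a cocycle. Using Lemma \ref{formal}(ii) again, we find that $\Hom_U(V_\hbar,\D)$ is free of finite rank, with reduction $\Hom_G(V,\C[O])$.

Define $\C_\hbar[O]\subset\D$ as the sum of the images of all $U$-maps $V_\hbar\to\D$. It is a $U$-stable subalgebra containing the image of $\A$. The evaluation map
$$
\bigoplus_{V\ \mathrm{irreducible}}V_\hbar\tp\Hom_U(V_\hbar,\D)\to\D
$$
reduces modulo $\hbar$ to the embedding $\C[O]\subset\hat\C[O]$. It is therefore an isomorphism onto $\C_\hbar[O]$. This proves (i).

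{\em Step 3: the representation.} Let $\z$ act on $Y=Y_0\tp\F$ by $\zeta$. Then $\Phi(Y)=L(\la)$ by Proposition \ref{modules}. Substitute $\hbar\,\partial/\partial b_{-\al}$ for $b_\al$, $\al>0$. A nonzero weight vector of $\D$ becomes a nonzero power series in $\hbar$ whose coefficients are polynomial differential operators with values in $D$. Such operators act faithfully on $\C[b_{-\al}]\tp Y_0$. Hence the sum of the weight spaces of $\D$ acts faithfully on $L(\la)$, which proves (ii).

{\em Step 4: the image of $\phi$.} The isotypic components of $\C_\hbar[O]$ have finite rank. By Nakayama's lemma, $\phi$ is onto if and only if $\C[G]\to\C[O]$ is, that is, if and only if $\bar O$ is normal.

In general, write $\B/\hbar\B=\Fc/\af$ with a $\g$-stable ideal $\af$. By (ii) and (A3), $\phi(\tau_{V'})$ is a scalar congruent to $\chi_{V'}(t)$, so Lemma \ref{formal}(iii) applies to $\af$. The module $\Hom_U(V_\hbar,\B)\subset\Hom_U(V_\hbar,\D)$ is finitely generated, and its reduction embeds in $\Hom_\g(V,\Fc/\af)$. By Lemma \ref{formal}(iii), $\Hom_U(V_\hbar,\A)$ maps onto the latter space. By Nakayama's lemma it maps onto $\Hom_U(V_\hbar,\B)$. Together with (\ref{torsion}), this gives $\hbar^N\C_\hbar[O]\subset\phi(\A)$ and completes the proof.
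\end{proof}
By (i) and (A1), the commutator in $\C_\hbar[O]$ reduces to the bracket (\ref{STS}) on $\C[\bar O]$, and hence on its normalization $\C[O]$.

\section{Quantization of closed classes}
In this section $O$ is the class of $t$. For $\zeta\in\z[[\hbar]]$ put $\la=\la(t,\rho_\k+\zeta)$ and $M_\la=L(\la)$, and let $J_{t,\zeta}\subset\A$ be the annihilator of $M_\la$. Call an ideal $J\subset\A$ a {\em quantum ideal} of $O$ if $\A/J$ is free over $\C[[\hbar]]$ and the image of $J$ in $\C[G]$ is the ideal of $O$.

\begin{thm}\label{closed}
\begin{enumerate}
\item[(i)] The module $M_\la$ is the quotient of $M(\la)$ by the submodule generated by singular vectors of weights $\la-\al$, $\al\in\Pi_\k$. Its character is $e^\la\prod_{\al\in\Rm_\m^+}(1-e^{-\al})^{-1}$.
\item[(ii)] The map $\zeta\mapsto J_{t,\zeta}$ is a bijection from $\z[[\hbar]]$ to the set of quantum ideals of $O$. A quantum ideal of $O$ is determined by its central character, and $J_{wt,w\zeta}=J_{t,\zeta}$ for all $w\in W$.
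\item[(iii)] The ideal $J_{t,\zeta}$ is generated by the elements $\tau_V-\chi_V(tq^{2\rho_\k+2\zeta})$ and one copy of $\g_\hbar$. One may take any copy that lifts the module from Lemma \ref{ideal} and is killed by the functional $\epsilon_\la\colon\A\to\C[[\hbar]]$, $\Q_V\mapsto q^{2\la}|_{V_\hbar}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The one-dimensional $\k$-module is the quotient of its Verma module by the singular vectors $x_{-\al}v$, $\al\in\Pi_\k$. Apply Proposition \ref{modules}.

(ii) The class $O$ is closed and smooth, so $J_{t,\zeta}$ is a quantum ideal by Theorem \ref{main}. Conversely, let $J$ be a quantum ideal and $\hat B$ the completion of $\A/J$ at $t$. As with $\hat\A$, it is a local deformation, and its reduction is $\hat\C[O]$. The $b_\al$ restrict to formal coordinates on $O$, so their completed Weyl algebra maps isomorphically onto $\hat B$. The center of that algebra is $\C[[\hbar]]$. Therefore $\iota(y)$ goes to a scalar $\hbar(\zeta,y)$, and $\zeta\in\z[[\hbar]]$ by Theorem \ref{split}(ii). Thus $\hat\A\to\hat B$ is the map $\hat\A\to\D$ from the proof of Theorem \ref{main}. The map $\A/J\to\hat B$ is injective, because it is injective modulo $\hbar$ and $\A/J$ is free. Hence $J=J_{t,\zeta}$.

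By (A3), the central character of $J_{t,\zeta}$ is the $W$-orbit of $tq^{2\rho_\k+2\zeta}$. An element of $W$ relating two such points fixes $t$, so it lies in $W_\k$ and preserves the $\z$-component. Hence the central character determines $\zeta$. The ideal $J_{wt,w\zeta}$ is also a quantum ideal of $O$. It has the same central character, because $w^{-1}\rho_{w\k}$ is the half-sum of a positive system in $\Rm_\k$ and so is $W_\k$-conjugate to $\rho_\k$.

(iii) Put $J=J_{t,\zeta}$. It is a direct summand of the $U$-module $\A$, and $J/\hbar J$ is the ideal of $O$. So the module from Lemma \ref{ideal} lifts to a submodule $E\subset J$. Let $J'\subset J$ be the left ideal generated by any such $E$ and the central elements in the statement. It is $U$-stable, and $J=J'+\hbar J$ by Lemma \ref{ideal}. By (A4) and Nakayama's lemma, $J'=J$.

It remains to see that a $U$-submodule $E\subset\A$ lies in $J$ if and only if $\epsilon_\la(E)=0$. By (\ref{adj}), $EM_\la$ spans a $U_q$-submodule, and this submodule is generated from $Ev_\la$ by the $f_\al$. By (A3), its component of weight $\la$ is spanned by $\epsilon_\la(E)v_\la$. As $M_\la$ is irreducible, the claim follows.
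\end{proof}

Take $G=Sp(4)$ and $t=\mathrm{diag}(-1,1,1,-1)$. Then $\Pi_\k=\{2\varepsilon_1,2\varepsilon_2\}$, $\z=0$, $\rho_\k=\varepsilon_1+\varepsilon_2$ and $\rho=2\varepsilon_1+\varepsilon_2$. Equation (\ref{weight}) gives $q^{2(\la,\varepsilon_1)}=-q^{-2}$ and $q^{2(\la,\varepsilon_2)}=1$. This is the weight found in \cite{M0}, and (ii) shows that the quantum sphere constructed there is the only one among the quotients of $\C_\hbar[G]$.

\begin{remark}
Closed classes of $G/\Gamma$, for a central subgroup $\Gamma$, are covered as well. An element $z\in\Gamma$ acts on $\A$ by the equivariant automorphism $\Q_V\mapsto z\Q_V$. If $zO=O$, it preserves the central character of $J_{t,0}$, and hence $J_{t,0}$ itself by (ii). The invariants of all such $z$ in $\A/J_{t,0}$ quantize the image of $O$ in $G/\Gamma$.
\end{remark}

\section{The modules $V\tp M_\la$ at numerical $q$}
Now let $q\in\C^\times$ be any number that is not a root of unity. Fix its logarithm and consider $U_q$ over $\C$. We keep the letter $V$ for the quantum counterpart of a $G$-module.

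For a weight $\la$, let $\Rm_\la$ be the set of roots $\al$ such that $q^{2(\la+\rho,\al)}=q_\al^{2n_\al}$ with $n_\al\in\Z$. It is a root subsystem; denote its Weyl group by $W_\la$. Since $q$ is not a root of unity, the numbers $n_\al(\al,\al)$ satisfy all linear relations among the roots of $\Rm_\la$. So there is a rational weight $\nu$ with $(\nu,\al^\vee)=n_\al$ for all $\al\in\Rm_\la$. For $\xi\in P$ and $w\in W_\la$ put $w\cdot\xi=w(\nu+\xi)-\nu\in P$, and write $M_\xi=M(\la+\xi)$, $L_\xi=L(\la+\xi)$.

We use two standard consequences of the formula for the Shapovalov determinant, \cite{DCK}, Proposition 1.9; cf. \cite{Ja,FL}. First, all composition factors of $M_\xi$ have the form $L_{w\cdot\xi}$, $w\in W_\la$. Second, $M_{s_\al\cdot\xi}\subset M_\xi$ whenever $\al\in\Rm_\la^+$ and $(\nu+\xi,\al^\vee)>0$.

A non-split extension of two irreducible modules in the category $\mathcal{O}$ is a highest weight module or the contravariant dual of one. Therefore
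\begin{equation}\label{ext}
\mathrm{Ext}^1_{\mathcal O}(L_\xi,L_\eta)=0\quad\mbox{unless}\quad\eta\in W_\la\cdot\xi\ \mbox{ and }\ \eta\neq\xi.
\end{equation}
In particular, modules of finite length split into blocks labelled by the $W_\la$-orbits in $P$.

\begin{lemma}\label{weyl}
Suppose $(\nu+\xi,\al^\vee)>0$ for all $\al\in\Rm_\la^+$. Then $L_\xi=M_\xi/\sum_\al M_{s_\al\cdot\xi}$, where $\al$ runs over the simple roots of $\Rm_\la^+$, and
$$
\ch L_\xi=\sum_{w\in W_\la}\mathrm{sgn}(w)\,\ch M_{w\cdot\xi}.
$$
\end{lemma}
\begin{proof}
Fix a simple root $\al$ of $\Rm_\la^+$. The coroot $\al^\vee$ takes all integer values on $P$, so we can choose $\eta\in P$ with $\nu+\eta$ orthogonal to $\al$ and positive on the other simple roots. Let $V$ be irreducible with extreme weight $\eta-\xi$. Denote by $\Theta$ the exact functor of tensoring with $V$ and projecting to the block of $\eta$.

Suppose that $w(\nu+\xi)+\mu=w'(\nu+\eta)$ for a weight $\mu$ of $V$ and $w,w'\in W_\la$. Then
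$$
|\eta-\xi|\geqslant|\mu|=|w^{-1}w'(\nu+\eta)-(\nu+\xi)|\geqslant|\eta-\xi|.
$$
As $\nu+\xi$ is strictly dominant for $\Rm_\la^+$, equality on the right forces $w^{-1}w'$ to fix $\nu+\eta$. Hence $\mu=w(\eta-\xi)$, a weight of multiplicity one. It follows that $\ch\Theta M_{w\cdot\xi}=\ch M_{w\cdot\eta}$. Since $s_\al\cdot\eta=\eta$, the functor $\Theta$ kills $M_\xi/M_{s_\al\cdot\xi}$.

Let $L$ be a composition factor of the quotient in the statement, and write $\ch L=\sum_wa_w\ch M_{w\cdot\xi}$. Then $\Theta L=0$, which means that $a_w+a_{ws_\al}=0$ for all $w$. This holds for every simple $\al$, so $a_w=\mathrm{sgn}(w)a_1$ and $a_1\neq0$. Thus $L=L_\xi$ and $a_1=1$. The module $L_\xi$ occurs in $M_\xi$ only once, so the quotient is irreducible.
\end{proof}

From now on, let $q^{2(\la+\rho)}=tq^{2\rho_\k}$. For a $\k$-dominant $\xi\in P$, denote by $X_\xi$ the irreducible $K$-module of highest weight $\xi$. The generalized parabolic Verma module of \cite{M5} is
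$$
M_{\la,\xi}=M(\la+\xi)\Big/\sum_{\al\in\Pi_\k}M\bigl(\la+\xi-((\xi,\al^\vee)+1)\al\bigr),
$$
and $\mathcal{O}_q(t)$ is the category generated by $M_\la=M_{\la,0}$ under tensoring with the modules $V$.

\begin{thm}\label{numeric}
The formula
\begin{equation}\label{char}
\ch L(\la+\xi)=e^\la\,\ch X_\xi\prod_{\al\in\Rm_\m^+}(1-e^{-\al})^{-1}
\end{equation}
holds for all $\k$-dominant $\xi\in P$ if and only if
\begin{equation}\label{cond}
\al(t)\,q^{2(\rho_\k,\al)}\notin q_\al^{2\Z}\quad\mbox{for all }\al\in\Rm_\m.
\end{equation}
Under this condition, the modules $M_{\la,\xi}$ are irreducible and
$$
V\tp M_{\la,\xi}\simeq\bigoplus_\eta\Hom_K(X_\eta,V\tp X_\xi)\tp M_{\la,\eta}.
$$
In particular, $\mathcal{O}_q(t)$ is semisimple, and the locally finite part of $\End(M_\la)$ has the same multiplicities as $\C[G/K]$. If $t$ has finite order, (\ref{cond}) holds for every $q$ that is not a root of unity.
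\end{thm}
\begin{proof}
We always have $\Rm_\k\subset\Rm_\la$, and (\ref{cond}) says that $\Rm_\la=\Rm_\k$. In that case we may take $\nu=\rho_\k$. Lemma \ref{weyl} gives $M_{\la,\xi}=L_\xi$, and the Weyl character formula for $K$ gives (\ref{char}).

Conversely, let $\xi$ be a large multiple of $\rho$. By Lemma \ref{weyl}, $\ch L_\xi$ is an alternating sum of $|W_\la|$ distinct Verma characters, while the right side of (\ref{char}) is a sum of $|W_\k|$ of them. So (\ref{char}) implies $W_\la=W_\k$, and hence $\Rm_\la=\Rm_\k$.

Assume (\ref{cond}). By (\ref{char}), the composition factors of $V\tp L_\xi$ are the $L_\eta$ with $\k$-dominant $\eta$, each taken $\dim\Hom_K(X_\eta,V\tp X_\xi)$ times. Distinct $\k$-dominant weights lie in distinct orbits of $W_\k$, so (\ref{ext}) shows that the module is semisimple. The multiplicity of an irreducible $V$ in $\End(M_\la)$ is $\dim\Hom(V\tp M_\la,M_\la)=\dim V^K$.

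Finally, $q^{2(\rho_\k,\al)}$ is an integer power of $q_\al$. If $t$ has finite order and $\al\in\Rm_\m$, then $\al(t)$ is a root of unity other than $1$, and no integer power of $q_\al$ is of that kind.
\end{proof}

The same proof works over $\F$, where (\ref{cond}) holds automatically. Comparing multiplicities, we see that for a closed class and $\zeta=0$ the algebra $\C_\hbar[O]\tp\F$ is the entire locally finite part of $\End(M_\la)$.

Some questions are not settled here. At numerical $q$, we have not shown that the reflection equation algebra maps onto the locally finite part of $\End(M_\la)$, and we say nothing about roots of unity. For non-closed classes we have proved existence of a quantization when $G$ is simply connected, but not a classification as in Theorem \ref{closed}(ii).

\end{document}
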